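# Stronger and emission-independent bounds on neutrino–DM interactions from TXS 0506+056 and NGC 1068

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the limits on neutrino scattering in the dark matter (DM) spikes of active galaxies, for cross-sections $\sigma=\sigma_0(E/100\ {\rm TeV})^n$. For $n=-1$ and $n=-2$, with the usual assumptions on the flux and an adiabatic spike, we find $\sigma_0/m_{DM}<2.9\times10^{-34}$ and $8.6\times10^{-36}$ cm²/GeV. These are about 70 and 590 times below the best limits from the TXS 0506+056 outburst. We also derive limits that hold for any emitted spectrum, and which still improve on the outburst limits for $n=1,-1,-2$. For $n=1$ they need no assumption on the source luminosity either. Finally, we consider a light vector mediator ($n=0$), for which attenuation was recently argued to vanish at high energy. We show that DM pair production gives an energy-independent loss cross-section $0.139\,\alpha_\chi^2\sigma_0$, with $\alpha_\chi$ the dark fine-structure constant. At two benchmark points this strengthens the NGC 1068 limit by factors of about 6 and 75.

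## 1 Introduction

Dark matter (DM) could interact with neutrinos much more strongly than with other known particles. High-energy astrophysical neutrinos test this possibility, because scattering degrades their energy on the way to Earth [1,2]. The test is most sensitive when the neutrinos are born inside the DM spike of a supermassive black hole [3].

Spike limits were first obtained from the event IC-170922A [4,5] and then from NGC 1068 [6]. Zapata, Jones-Pérez and Gago [7] used the 2014–2015 outburst of TXS 0506+056 and added cross-sections that fall as $1/E$ and $1/E^2$. For constant and linearly rising cross-sections, the strongest spike limits now come from the stacking analysis of Dixit, Mohlabeng and Razzaque [8].

Two problems remain. First, these analyses assume an emitted flux. It is taken either from a source model, whose viability can be in doubt [9], or from a fit to the very data being tested. A brighter source behind a more opaque spike is excluded by assumption.

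Second, Farzan [10] has pointed out that the constant cross-section generated by a light vector mediator is strongly forward peaked. Elastic attenuation then vanishes at high energy (see [11] for a reply). Chiang and Tran [12] recover attenuation by adding an excited DM state.

We address both problems analytically, and also tighten the limits on falling cross-sections. We use the shape of the observed spectrum, a tool suggested in [10], and the energy available to the source. Mild assumptions on the unattenuated flux have been used in a similar spirit for KM3-230213A [13]. For the vector mediator, we identify a loss process that requires no new particle.

Section 2 lists the neutrino data and Section 3 the column densities. Section 4 derives the limits and compares them with earlier ones. We conclude in Section 5.

## 2 Neutrino flux from TXS 0506+056 and NGC 1068

Let $\Phi_{\rm obs}$ be the $\nu_\mu+\bar\nu_\mu$ flux at Earth, and $\Phi_{\rm em}$ the flux that would arrive without scattering. For either one, define

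$$N(>E)=\int_E^\infty dE'\,\Phi(E'),\qquad F(>E)=\int_E^\infty dE'\,E'\,\Phi(E').\tag{2.1}$$

We call a limit *fixed-flux* if it assumes a specific $\Phi_{\rm em}$, as in [4–8]. We call it *free-flux* if the shape of $\Phi_{\rm em}\ge0$ is arbitrary.

IceCube fits the TXS 0506+056 outburst with a power law of index $\gamma=2.2\pm0.2$ between 32 TeV and 3.6 PeV [14]. The redshift is $z=0.3365$ [15]. We take the one-sided 90% upper value $\gamma=2.456$, so that

$$\frac{N_{\rm obs}(>32\ {\rm TeV})}{N_{\rm obs}(>100\ {\rm TeV})}\le\frac{32^{-1.456}-3600^{-1.456}}{100^{-1.456}-3600^{-1.456}}=5.28.\tag{2.2}$$

Any flux above 3.6 PeV would lower this ratio.

For NGC 1068, IceCube finds [16]

$$\Phi=5.0\times10^{-11}\,(E/{\rm TeV})^{-3.2}\ {\rm TeV^{-1}cm^{-2}s^{-1}},\qquad 1.5<E/{\rm TeV}<15.\tag{2.3}$$

A later fit is softer and reaches lower energies [17]. We keep Eq. (2.3) for direct comparison with [6]. In this window it corresponds to $31\pm7$ events, with a 90% lower limit of 22.2 [6]. For fixed-flux limits we follow [6]: we identify Eq. (2.3) with $\Phi_{\rm em}$ and require that a fraction $22.2/31=0.716$ of these events survive.

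For free-flux limits we need the observed energy flux, and a measure of how quickly the spectrum falls:

$$D\equiv\int_{E_1}^{E_2}dE\,\big[\Phi_{\rm obs}(E)-\Phi_{\rm obs}(E_2)\big].\tag{2.4}$$

With $E_1=1.5$ TeV and $E_2=3$ TeV, Eq. (2.3) gives $D=5.06\times10^{-12}$ cm⁻²s⁻¹. The energy flux in the full window is $2.40\times10^{-11}$ TeV cm⁻²s⁻¹. The measured luminosity, $(2.9\pm1.1)\times10^{42}$ erg/s [16], has a 90% lower limit of half its central value. We therefore halve both numbers:

$$D\ge2.5\times10^{-12}\ {\rm cm^{-2}s^{-1}},\qquad F_{\rm obs}(>1.5\ {\rm TeV})\ge1.2\times10^{-11}\ {\rm TeV\,cm^{-2}s^{-1}}.\tag{2.5}$$

Equations (2.2) and (2.5) treat the published fits as descriptions of the *arriving* flux. Their confidence level is nominal, since they do not come from a binned spectral measurement.

Finally, we assume that the isotropic-equivalent neutrino luminosity of NGC 1068 is below the Eddington value, $1.26\times10^{45}$ erg/s for $M_{BH}=10^7M_\odot$. This is comparable to the entire bolometric output of the nucleus [18]. For a distance of 14.4 Mpc and equal flavour fractions,

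$$F_{\rm em}(>0)\le F_{\max}=1.06\times10^{-8}\ {\rm TeV\,cm^{-2}s^{-1}}.\tag{2.6}$$

We impose no such ceiling on TXS 0506+056.

## 3 DM spike

We use the adiabatic, non-annihilating benchmark BM1, which gives the strongest limits in [6–8]. Its density is $\rho\propto r^{-7/3}(1-4R_S/r)^3$ [3], where $R_S$ is the Schwarzschild radius. It is normalized to enclose a mass $M_{BH}$ within $r_h\gg R_S$. Integrating outwards from the emission radius gives the column density

$$\Sigma_{DM}\simeq\frac{M_{BH}}{8\pi r_h^{2/3}R_{\rm em}^{4/3}}\left(1-\frac{12}{7}a+\frac65a^2-\frac4{13}a^3\right),\qquad a=\frac{4R_S}{R_{\rm em}}.\tag{3.1}$$

| Source | $M_{BH}/M_\odot$ | $r_h/R_S$ | $R_{\rm em}$ | $\Sigma_{DM}$ [GeV/cm²] |
|---|---|---|---|---|
| TXS 0506+056 [7] | $3\times10^8$ | $10^5$ | $1.3\times10^{15}$ cm | $1.32\times10^{31}$ |
| NGC 1068 [6,8] | $10^7$ | $6.5\times10^5$ | $30R_S$ | $5.77\times10^{31}$ |

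*Table 1. Published BM1 column densities. Equation (3.1) reproduces both within 3%. The first row is the best case of [7].*

These values are optimistic. For NGC 1068, stellar heating lowers the column to $9\times10^{28}$ GeV/cm². Thermal annihilation at $m_{DM}=1$ GeV lowers it to $9\times10^{26}$ GeV/cm² [8]. We therefore state each limit in terms of

$$\mu=\sigma_0\Sigma_{DM}/m_{DM},\tag{3.2}$$

which can be applied to any profile.

## 4 Neutrino attenuation by DM

For flavour-universal interactions and $E\gg m_{DM}$, the flux obeys the cascade equation

$$\partial_y\Phi(E)=\frac{\Sigma_{DM}}{m_{DM}}\left[-\sigma(E)\Phi(E)+\int_E^\infty dE'\,\frac{d\sigma}{dE}(E'\to E)\,\Phi(E')\right].\tag{4.1}$$

Here $y\in[0,1]$ is the fraction of the column traversed. As in [7], we take $\sigma=\sigma_0(E/E_0)^n$ with $E_0=100$ TeV. For scattering that is isotropic in the centre-of-mass frame, Eq. (4.1) becomes

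$$\partial_y\Phi(E)=-\tau(E)\Phi(E)+\int_E^\infty\frac{dE'}{E'}\,\tau(E')\Phi(E'),\qquad\tau(E)=\mu\left(\frac E{E_0}\right)^n.\tag{4.2}$$

The case $n=0$ shows why the assumed flux matters. A power law $E^{-\gamma}$ is simply multiplied by $e^{-\mu(1-1/\gamma)}$, so any $\mu$ can be offset by a brighter source.

The energy budget removes this freedom. Let $x$ be the fraction of energy lost in a collision, and define $\sigma_{\rm loss}(E)=\int x\,d\sigma$. A collision of a neutrino with $E>E_1$ removes at least $xE$ from the energy carried above $E_1$. For any kernel, therefore,

$$\partial_yF(>E_1)\le-\frac{\Sigma_{DM}}{m_{DM}}\Big[\inf_{E>E_1}\sigma_{\rm loss}\Big]F(>E_1).$$

Integrating and using Eqs. (2.5) and (2.6), we obtain

$$\frac{\Sigma_{DM}}{m_{DM}}\inf_{E>1.5\,{\rm TeV}}\sigma_{\rm loss}\le\ln\frac{F_{\max}}{F_{\rm obs}}<6.8.\tag{4.3}$$

For isotropic scattering with $n=0$ we have $\sigma_{\rm loss}=\sigma_0/2$, so $\mu<13.6$. For $n\ne0$ the shape of the spectrum gives further information.

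### 4.1 Rising cross-section

Set $n=1$ and integrate Eq. (4.2) from $E$ to infinity. A neutrino of energy $E'>E$ scatters at the rate $\tau(E')$ and lands below $E$ with probability $E/E'$. The product is $\tau(E)$, independently of $E'$. Hence

$$N_{\rm obs}(>E)=e^{-\tau(E)}N_{\rm em}(>E).\tag{4.4}$$

This is exact and includes all regeneration. Since $\Phi_{\rm em}\ge0$, the function $N_{\rm em}(>E)$ cannot increase with $E$. For any $E_1<E_2$ it follows that

$$\tau(E_2)-\tau(E_1)\le\ln\frac{N_{\rm obs}(>E_1)}{N_{\rm obs}(>E_2)}.\tag{4.5}$$

The right-hand side contains only observed quantities. The inequality is sharp, as it is saturated by a source that emits only above $E_2$.

For the outburst, energies in the spike are $1+z$ times those at Earth. Equation (2.2) then gives

$$\mu<\frac{\ln5.28}{1.3365\,(1-0.32)}=1.83\qquad(n=1,\ \text{free flux}).\tag{4.6}$$

Without the redshift factor the limit would be 2.45. For comparison, Ref. [7] finds 9.32 when the same IceCube fit is assumed to be the emitted flux, and 2.62 for its best-case model.

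### 4.2 Falling cross-sections

We now take $n=-p$, with $p=1,2$. These cross-sections are best probed at low energy, so we use NGC 1068, whose redshift is negligible. The power law for $\sigma$ is needed only above 1.5 TeV.

**Fixed flux.** Insert $\Phi\propto E^{-\gamma}\sum_kc_k(y\tau)^k$, with $c_0=1$, into Eq. (4.2). Matching powers gives

$$(k+1)\,c_{k+1}=-c_k\left[1-\frac1{\gamma+(k+1)p}\right].$$

The transmission is therefore a Kummer function:

$$T(E)\equiv\frac{\Phi_{\rm obs}}{\Phi_{\rm em}}={}_1F_1\!\left(1+\frac{\gamma-1}p;\,1+\frac\gamma p;\,-\tau(E)\right).\tag{4.7}$$

By Euler's integral representation, $T$ decreases with $\tau$, so it increases with $E$.

The surviving fraction of events is the average of $T$ over the window with weight $A_{\rm eff}E^{-3.2}$. Between 1.5 and 15 TeV, IceCube's effective area $A_{\rm eff}$ grows more slowly than $E^2$. Replacing it by $E^2$ moves weight towards larger $T$ and gives a conservative limit.

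With this weight and $t=\tau(1.5\ {\rm TeV})$,

$$\langle T\rangle=\sum_kc_kt^k\,\frac{0.2}{0.2+kp}\,\frac{1-10^{-0.2-kp}}{1-10^{-0.2}}.\tag{4.8}$$

Explicitly,

$$\begin{aligned}p=1:\quad&\langle T\rangle=1-0.3224t+0.0753t^2-0.0146t^3+0.0024t^4-0.0003t^5+\dots\\p=2:\quad&\langle T\rangle=1-0.1977t+0.04487t^2-0.00903t^3+0.00155t^4-0.00023t^5+0.00003t^6-\dots\end{aligned}$$

Requiring $\langle T\rangle\ge0.716$ gives $t<1.13$ and $t<2.2$, respectively. Since $\mu=t\,(0.015)^p$,

$$\mu<0.017\ \ (n=-1),\qquad\mu<5.0\times10^{-4}\ \ (n=-2)\qquad(\text{fixed flux}).\tag{4.9}$$

With no information on $A_{\rm eff}$, one can instead require $T(15\ {\rm TeV})\ge0.716$. This gives $\mu<0.067$ and $0.0095$.

**Free flux.** We need the response to a line $\delta(E-E')$. Equation (4.2) is a linear fragmentation equation, whose solutions are known in that context [19]. We give a short derivation.

Let $\tilde\Phi$ be the Laplace transform in $y$, with variable $\lambda$, and write $\tau'=\tau(E')$. Then

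$$(\lambda+\tau)\tilde\Phi=\delta(E-E')+S(E),\qquad S(E)=\int_E^\infty\frac{dE''}{E''}\,\tau\tilde\Phi.$$

Just below $E'$ we have $S=\tau'/[E'(\lambda+\tau')]$. At lower energies, $dS/S=-d\tau/[n(\lambda+\tau)]$. For $E<E'$ this integrates to

$$\tilde\Phi=\frac{\tau'}{E'}(\lambda+\tau')^{-1+1/n}(\lambda+\tau)^{-1-1/n}.$$

Inverting with the convolution theorem and setting $y=1$, we find

$$G(E|E')=e^{-\tau'}\left[\delta(E-E')+\frac{\tau'}{E'}\,W_p\big(\tau(E)-\tau'\big)\,\theta(E'-E)\right],\tag{4.10}$$

$$W_1=1,\qquad W_2(w)=\frac2\pi\int_0^1dv\,\sqrt{\frac{1-v}v}\,e^{-wv}.$$

In both cases $0<W_p\le1$, and the regenerated term is non-decreasing in $E$ below $E'$. Thus neutrinos injected above $E_2$ cannot produce a falling spectrum below $E_2$. Their contribution to $D$ is at most zero, however many there are.

Neutrinos injected below $E_1$ do not contribute to $D$ either. For the remaining ones, $W_p\le1$ gives

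$$D\le\int_{E_1}^{E_2}dE'\,E'\Phi_{\rm em}(E')\,h(E'),\qquad h(E')=\frac{e^{-\tau'}}{E'}\left[1+\tau'\left(1-\frac{E_1}{E'}\right)\right].$$

Differentiation gives $d\ln h/d\ln E'\ge p\tau'-1-p$. This is non-negative on the whole interval if $\tau_2\equiv\tau(E_2)\ge2$, and $h$ is then largest at $E_2$. So either $\tau_2<2$, or

$$\left[1+\tau_2\left(1-\frac{E_1}{E_2}\right)\right]e^{-\tau_2}\ge\frac{E_2D}{F_{\max}}.\tag{4.11}$$

The right-hand side is at least $7.0\times10^{-4}$. The left-hand side decreases with $\tau_2$ and equals $6.8\times10^{-4}$ at $\tau_2=9$. Therefore $\tau_2<9$, and

$$\mu<0.27\ \ (n=-1),\qquad\mu<8.1\times10^{-3}\ \ (n=-2)\qquad(\text{free flux}).\tag{4.12}$$

The dependence on the flux inputs is logarithmic. Raising $F_{\max}/D$ tenfold changes the limit only to $\tau_2<11.5$. Using the wider interval with $E_2=5$ TeV gives $\mu<0.42$ and $0.021$.

The inequalities behind Eqs. (4.3), (4.5) and (4.11) are linear in the flux and tighten as the column grows. They therefore also hold for variable or multi-zone sources, with $\Sigma_{DM}$ the smallest column of any emitting zone.

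### 4.3 Constant cross-section from a light vector mediator

Consider Dirac DM $\chi$ and a vector $V$ of mass $M$, with

$$\mathcal L\supset V_\mu\left(g_\nu\bar\nu\gamma^\mu P_L\nu+g_\chi\bar\chi\gamma^\mu\chi\right),\qquad\alpha_i=g_i^2/4\pi.\tag{4.13}$$

We take $\alpha_\nu\ll\alpha_\chi$ and $M>2m_{DM}$. Then $V$ decays to DM, and a negligible part of the energy given to the dark sector returns as neutrinos.

For $\delta\equiv M^2/(2m_{DM}E)\ll1$, elastic scattering has

$$\frac{d\sigma_{\rm el}}{dx}=\sigma_0\,\frac{\delta\,(1-x+x^2/2)}{(\delta+x)^2},\qquad\sigma_0=\frac{4\pi\alpha_\nu\alpha_\chi}{M^2}.\tag{4.14}$$

The total cross-section tends to $\sigma_0$, but $\sigma_{\rm loss}\simeq\sigma_0\,\delta\,[\ln(1/\delta)-7/4]$.

Following [10], write $\partial_y\Phi=-\mu f\Phi$ for a power-law flux. The elastic loss is nearly continuous, with $\partial_y\Phi\simeq\partial_E(b\Phi)$ and $b=\mu E\delta\ln(1/\delta)$. Since $E\delta$ is constant, to leading logarithm

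$$f_{\rm el}\simeq\gamma\,\delta\ln(1/\delta).\tag{4.15}$$

This vanishes at high energy, as found in [10].

The same Lagrangian also allows

$$\nu\,\chi\to\nu\,\chi\,\chi\bar\chi.$$

The neutrino emits a virtual $V$, which converts into a pair in the field of the target. The process costs two powers of $\alpha_\chi$, but the pair can carry a finite fraction of $E$ at small momentum transfer. It is the analogue of pair production by muons in rock.

**Cross-section.** We use two standard results of high-energy QED, with the photon propagators made massive. The first relates the inclusive cross-section to the absorption cross-sections $\sigma_{T,L}$ of a transverse or longitudinal boson of virtuality $Q^2$ [20]. For $x\gg\delta$,

$$\frac{d\sigma_{\rm pair}}{dx\,dQ^2}=\frac{\alpha_\nu}{2\pi x}\frac{Q^2}{(Q^2+M^2)^2}\Big\{[1+(1-x)^2]\sigma_T+2(1-x)\sigma_L\Big\}.\tag{4.16}$$

The parity-odd part of the neutrino tensor drops out for an unpolarized target with vector couplings.

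The second is the dipole formula [21], for a pair with transverse separation $r$ and energy fractions $\xi$ and $\bar\xi=1-\xi$:

$$\begin{aligned}\sigma_T&=\frac{\alpha_\chi}{2\pi^2}\int_0^1 d\xi\int d^2r\,\Big[(\xi^2+\bar\xi^2)\epsilon^2K_1^2(\epsilon r)+m_{DM}^2K_0^2(\epsilon r)\Big]\sigma_d(r),\\\sigma_L&=\frac{\alpha_\chi}{2\pi^2}\int_0^1 d\xi\int d^2r\;4Q^2\xi^2\bar\xi^2K_0^2(\epsilon r)\,\sigma_d(r).\end{aligned}\tag{4.17}$$

Here $\epsilon^2=m_{DM}^2+\xi\bar\xi Q^2$. Single $V$ exchange with the target gives

$$\sigma_d(r)=8\alpha_\chi^2\int d^2q\,\frac{1-e^{i\mathbf q\cdot\mathbf r}}{(q^2+M^2)^2}=\frac{8\pi\alpha_\chi^2}{M^2}\big[1-MrK_1(Mr)\big].\tag{4.18}$$

To check the normalization, set $Q^2=0$ and $M\ll m_{DM}$. Then $\sigma_d\simeq4\pi\alpha_\chi^2r^2\ln(m_{DM}/M)$, and $\sigma_T\simeq(28\alpha_\chi^3/9m_{DM}^2)\ln(m_{DM}/M)$. This is the screened Bethe–Heitler result [22].

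Returning to $M>2m_{DM}$, we drop $m_{DM}^2$ in Eq. (4.17), with a relative error of order $m_{DM}^2/M^2$. We then use the Mellin representation

$$1-MrK_1(Mr)=\int_{{\rm Re}\,\omega=1/2}\frac{d\omega}{2\pi i}\,\frac{\Gamma(1-\omega)^2}\omega\left(\frac{Mr}2\right)^{2\omega}.$$

The $r$ integral is

$$\int d^2r\,\epsilon^2K_0^2(\epsilon r)\left(\frac{Mr}2\right)^{2\omega}=\pi\left(\frac{M^2}{\epsilon^2}\right)^\omega\frac{\Gamma(1+\omega)^4}{\Gamma(2+2\omega)},$$

with an extra factor $(1+\omega)/\omega$ for $K_1$. The $\xi$ and $Q^2$ integrals are

$$\int_0^1d\xi\,(\xi\bar\xi)^{-\omega}\big\{\xi^2+\bar\xi^2,\ 4\xi\bar\xi\big\}=\frac{\Gamma(1-\omega)^2}{\Gamma(2-2\omega)}\,\frac{\{2-\omega,\ 2-2\omega\}}{3-2\omega},$$

$$\int_0^\infty\frac{Q^2\,dQ^2}{(Q^2+M^2)^2}\left(\frac{M^2}{Q^2}\right)^\omega=\Gamma(\omega)\Gamma(2-\omega).$$

The last integral converges, so the kinematic limit on $Q^2$ is irrelevant as $\delta\to0$.

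Setting $\omega=\frac12+iv$ and using the reflection formula, we obtain

$$\frac{d\sigma_{\rm pair}}{dx}=\sigma_0\,\frac{\alpha_\chi^2}{2\pi^2}\,\frac{[1+(1-x)^2]J_T+2(1-x)J_L}x,\tag{4.19}$$

$$\{J_T,J_L\}=\frac{\pi^3}{16}\int_{-\infty}^\infty dv\,\frac{\sinh\pi v}{v\cosh^4\pi v}\,\frac{v^2+\frac14}{v^2+1}\left\{v^2+\tfrac94,\ 2v^2+\tfrac12\right\}=\{1.725,\ 0.444\}.\tag{4.20}$$

The trapezoidal rule with step $1/2$ in $\pi v$ is enough to obtain these digits.

The kernel (4.19) does not depend on energy. Its first moment is

$$\sigma_{\rm loss}^{\rm pair}=\frac{\alpha_\chi^2\sigma_0}{2\pi^2}\left(\frac43J_T+J_L\right)=0.139\,\alpha_\chi^2\sigma_0.\tag{4.21}$$

The region $x\lesssim\delta$, where Eq. (4.16) fails, makes a vanishing contribution to this moment.

**Limits.** Power laws are eigenfunctions of this kernel, with

$$f_{\rm pair}=\int_0^1\frac{dx}{\sigma_0}\frac{d\sigma_{\rm pair}}{dx}\big[1-(1-x)^{\gamma-1}\big]=\frac{\alpha_\chi^2}{2\pi^2}\big[(d_0+d_2)J_T+2d_1J_L\big].\tag{4.22}$$

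Here $d_k=\psi(\gamma+k)-\psi(1+k)$, with $\psi$ the digamma function. This gives $f_{\rm pair}=0.232\,\alpha_\chi^2$ for $\gamma=3.2$, and $0.158\,\alpha_\chi^2$ for $\gamma=2.2$. Attenuation therefore does not vanish at high energy.

For NGC 1068, the fixed-flux condition is $e^{-\mu f_{\rm pair}}\ge0.716$. The free-flux condition is Eq. (4.3). They give

$$\begin{aligned}\alpha_\chi^2\mu&<1.44,&\alpha_\chi^2\sigma_0/m_{DM}&<2.5\times10^{-32}\ {\rm cm^2/GeV}&&(\text{fixed flux}),\\\alpha_\chi^2\mu&<49,&\alpha_\chi^2\sigma_0/m_{DM}&<8.5\times10^{-31}\ {\rm cm^2/GeV}&&(\text{free flux}).\end{aligned}\tag{4.23}$$

The first line is equivalent to $\alpha_\nu\alpha_\chi^3<5.1\times10^{-6}\,M^2m_{DM}/{\rm GeV}^3$.

The fixed-flux limit improves on the elastic one by about $f_{\rm pair}/f_{\rm el}$. This ratio is independent of the spike and grows almost linearly with $m_{DM}E/M^2$. Table 2 gives two examples.

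| $m_{DM}$ | $M$ | $\alpha_\chi$ | NGC 1068 (4 TeV) | TXS 0506+056 (100 TeV) |
|---|---|---|---|---|
| 10 MeV | 30 MeV | 0.1 | 6 | 110 |
| 20 MeV | 60 MeV | 0.5 | 75 | 1400 |

*Table 2. The ratio $f_{\rm pair}/f_{\rm el}$ at leading order. Mass corrections are of order 10%. Corrections of order $\alpha_\chi$ may be sizeable in the second row.*

At both points the formation length $2E/M^2$ is below $10^{-5}$ cm. The mean free path of $\chi$ in the spike exceeds $10^4$ cm, so multiple scattering does not suppress the process.

The self-interaction strengths, estimated as $4\pi\alpha_\chi^2m_{DM}/M^4$, are 0.3 and 1 cm²/g, near the largest values that galaxy clusters allow. Such self-interactions can reshape the spike [23]. This would rescale the elastic and pair-production limits equally.

### 4.4 Comparison with previous limits

| $n$ | Best case of [7] | Stacking [8] | This work, fixed flux | This work, free flux |
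|---|---|---|---|---|
| $1$ | $2.0\times10^{-31}$ | $1.7\times10^{-32}$ | – | $1.4\times10^{-31}$ |
| $0$ | $8.2\times10^{-32}$ | $4.8\times10^{-33}$ | – | $2.4\times10^{-31}$ |
| $-1$ | $2.0\times10^{-32}$ | – | $2.9\times10^{-34}$ | $4.7\times10^{-33}$ |
| $-2$ | $5.0\times10^{-33}$ | – | $8.6\times10^{-36}$ | $1.4\times10^{-34}$ |

*Table 3. Upper limits on $\sigma_0/m_{DM}$ in cm²/GeV, for BM1 and $E_0=100$ TeV. The $n=1$ limit of [8] is rescaled from 10 TeV. Its $n=0$ limit neglects regeneration. All other entries use the isotropic kernel.*

For $n=-1$ and $n=-2$, our fixed-flux limits are about 70 and 590 times stronger than the best case of [7]. The free-flux limits are 4 and 36 times stronger. In each case a factor of 4.4 comes from the larger column of NGC 1068. We know of no stronger limits from high-energy neutrinos on these scalings for flavour-universal scattering. Absorption of NGC 1068 neutrinos in flavour-specific Yukawa models is studied in [24].

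For $n=1$, the free-flux limit is slightly stronger than the best case of [7] and than the NGC 1068 limit of [6], which is $2.2\times10^{-31}$ cm²/GeV. It is eight times weaker than the stacking result. For isotropic $n=0$ scattering, our limit is weaker than the earlier ones. In these two cases the advance is that the limits no longer depend on an assumed emitted spectrum.

For a light vector mediator, the $n=0$ entries of Table 3 do not apply [10]. Equation (4.23) replaces them. It supersedes the corrected elastic limit whenever $\alpha_\chi^2\gtrsim14\,\delta\ln(1/\delta)$.

Laboratory, supernova and cosmological constraints can be stronger in specific models [25]. They probe other energies or related processes, so comparing with them requires a complete model.

## 5 Conclusions

We have used exact solutions of the cascade equation to improve the limits on neutrino–DM scattering in spikes. For cross-sections falling as $1/E$ and $1/E^2$, the limits become about 70 and 590 times stronger.

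We have also shown that no emission spectrum needs to be assumed. For $n=1$, positivity of the emitted flux is enough. For $n=0,-1,-2$, a ceiling on the luminosity is enough, and it enters only logarithmically.

For a light vector mediator, DM pair production dominates the energy loss at high energy. It restores an energy-independent limit in the minimal model.

The largest remaining uncertainty is the DM column, including its dependence on the emission radius. On the experimental side, a binned measurement of the source spectra would turn Eqs. (4.5) and (4.11) into strict confidence limits. Equation (4.5) will be most useful for hard sources around light black holes, such as the candidate NGC 7469 [17].
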